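\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=30mm,bottom=30mm,left=25.4mm,right=25.4mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb{R}}
\def\O{\mathscr{O}}
\def\Rp{\mathscr{R}}
\def\K{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\fl{\operatorname{fl}}
\def\re{\operatorname{Re}}
\def\curl{\operatorname{curl}}
\def\supp{\operatorname{supp}}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}

\begin{document}
\title{\bf Non-attainability of stationary Navier-Stokes flows
around a rigid body rotating from rest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} A rigid body in a three-dimensional viscous fluid is
spun up from rest to a constant angular velocity. The flow is known to approach
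a steady state if this velocity is small in terms of the body. We show that the
conclusion is false in general. We construct a smooth connected body and an
angular velocity for which every Leray stationary solution is linearly unstable
and, for a generic monotone spin-up, the flow attains no steady state at all.
There is no external force, and the no-slip condition holds on the whole
boundary. The body lies within distance $2$ of the axis, and the angular
velocity can be taken as small as we please.

\section{Introduction}

Suppose that a body and the surrounding fluid are at rest, that the body is
accelerated for a finite time, and that its velocity is then kept fixed. Finn
\cite{finn} asked whether the flow settles down to a stationary one. This is the
starting problem, and a stationary solution which arises in this way is called
attainable (Heywood \cite{hey}). For slow translation the answer is affirmative
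by Galdi, Heywood and Shibata \cite{ghs}. For slow rotation, Takahashi
\cite{tak} proved convergence in $L^q$, $q>3$, to the solution of Galdi
\cite{gal03}. Large initial disturbances were admitted, for translation, by
Hishida and Maremonti \cite{hm} and recently by Palma \cite{pal}. Each of these
results needs a small terminal velocity.

We now formulate the problem for rotation. Let $\O\subset\R^3$ be a compact
connected body with smooth boundary, and let $D=\R^3\setminus\O$ be connected.
The angular velocity is $\psi(t)\omega_0$, where $\omega_0=(0,0,a)^\top$ and
$\psi$ belongs to
\[
\Rp=\{\psi\in C^1(\R)\mid \psi'\ge0,\ \ \psi=0\text{ for }t\le0,\ \
\psi=1\text{ for }t\ge1\}.
\]
This is a complete metric space with the $C^1$ distance. Write
$[v,w]=v\cdot\nabla w-w\cdot\nabla v$ and
$Su=[\omega_0\times x,u]=(\omega_0\times x)\cdot\nabla u-\omega_0\times u$.
In the frame of the body the velocity obeys
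\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u=\Delta u+\psi(t)Su-\nabla p,\qquad
\nabla\cdot u=0\quad\text{in }D,\\
&u|_{\partial D}=\psi(t)\omega_0\times x,\qquad
u\to0\ \text{ as }|x|\to\infty,\qquad u(\cdot,0)=0.
\end{aligned}\right.
\end{equation}
The stationary problem is obtained by putting $\psi=1$ and dropping
$\partial_tu$ and the initial condition. It has a Leray solution for every $a$,
see \cite[Chapter XI]{book}, so a candidate for the limit is always present.

The purpose of this paper is to show that the starting problem has a negative
answer in general (Theorem \ref{thm1}). The published results that we know in
this direction are either conditional or concern other problems. Galdi and
Neustupa \cite{gn} proved nonlinear instability of a flow around a rotating
body assuming an unstable eigenvalue, and Galdi \cite{gal16} obtained periodic
flows past a cylinder under spectral hypotheses. Cadiot \cite{cad} proved, with
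computer assistance, that chaos occurs on the torus with an external force.

There are three difficulties. First, the shape of the body is the only freedom,
and an exterior flow at large Reynolds number is out of reach. We therefore keep
the exterior flow slow and hide the instability inside the body. The body is a
long cylinder carrying many small fractal trees. The slow flow creates a high
pressure at the leaves, which is led through channels to a tiny chamber. Second,
it is not enough to find one unstable stationary solution, since the flow might
converge to another. We design the chamber so that all of them are unstable.
Third, even an unstable solution may be attained, because the initial state is
prescribed and only the scalar function $\psi$ can be varied. We prove that
$\psi$ really excites an unstable mode, by means of a helical channel, and then
use analyticity in time and Baire's theorem.

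Several tools are borrowed. The production of friction and force by small balls
goes back to Allaire \cite{all} and Desvillettes, Golse and Ricci \cite{dgr}.
The idea of transplanting an instability to a thin ring is taken from Albritton,
Bru\'e and Colombo \cite{abc}. We also use a change of variables as in Cumsille
and Tucsnak \cite{ct}, Angenent's parameter trick \cite{ang}, Campanato's
iteration, and Saint-Venant estimates in pipes.

Section 2 contains the notation and the main theorems. In Section 3 we reduce
them to a spectral statement and collect approximation lemmas. The body is
constructed in Section 4.

\section{Main theorems}
\subsection{Notation}

We use cylindrical coordinates $(r,\theta,x_3)$ and put $x^\perp=e_3\times x$.
The $L^q$ norm is $\|\cdot\|_q$, we write $\|\cdot\|=\|\cdot\|_2$, and
$(\cdot,\cdot)$ is the bilinear $L^2$ pairing. Let $V(\Omega)$ be the closure of
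$C^\infty_{0,\sigma}(\Omega)$ in $H^1$, and $\dot V(D)$ its closure for
$\Omega=D$ in the norm $\|\nabla\cdot\|$. Their elements are extended by zero.
For the Lipschitz domains below, $V(\Omega)$ consists of all solenoidal fields
in $H^1_0(\Omega)$. To \emph{truncate} a solenoidal field with zero flux means to
multiply it by a cut-off function and to correct the divergence by Bogovskii's
operator \cite[Chapter III]{book}.

Let $b=\chi(r,x_3)\,\omega_0\times x$ with $\chi\in C_0^\infty(\R^3)$ equal to
$1$ near $\O$. Then $\nabla\cdot b=0$ and $Sb=0$. Put
\[
N(u,\varphi)=(\nabla u,\nabla\varphi)+(u\cdot\nabla u-Su,\varphi),\quad
A_u(d,\varphi)=(\nabla d,\nabla\varphi)+(u\cdot\nabla d+d\cdot\nabla u-Sd,\varphi).
\]
A \emph{Leray solution} is a field $u\in b+\dot V(D)$ such that
$N(u,\varphi)=0$ for $\varphi\in C^\infty_{0,\sigma}(D)$ and the energy
inequality
\begin{equation}\label{EI}
\|\nabla w\|^2+(w\cdot\nabla U,w)+N(U,w)\le0,\qquad w=u-U,
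\end{equation}
holds for $U=b$. It then holds for every compactly supported $U\in b+V(D)$. A
\emph{strong solution} of \eqref{NS} on $[0,T]$ satisfies
$u-\psi b\in C([0,T];V(D))\cap L^2(0,T;H^2)$ and
$\partial_tu-\psi Su\in L^2(0,T;L^2)$.

\subsection{Main theorems}

\begin{thm}\label{thm1}
For every $a_0>0$ there are a number $a$ with $0<|a|<a_0$ and a compact
connected body $\O\subset\{r\le2\}$, with smooth boundary and connected
complement, which have the following property. For each $q\in(3,\infty)$, the
set of $\psi\in\Rp$ for which \eqref{NS} has a global strong solution that
converges in $L^q(D)$ as $t\to\infty$ is meagre in $\Rp$.
\end{thm}

\begin{thm}\label{thm2}
For the same $\O$ and $a$, every Leray solution $u_s$ is linearly unstable:
there are $\lambda$ with $\re\lambda>0$ and $0\ne d\in V(D)$ such that
$\lambda(d,\varphi)+A_{u_s}(d,\varphi)=0$ for all
$\varphi\in C^\infty_{0,\sigma}(D)$.
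\end{thm}

\begin{rmk}
For a residual, hence dense, set of $\psi$, the strong solution thus either
breaks down in finite time or has no limit. We do not exclude the first
alternative, and we do not describe the motion in the second. Both contradict
the conclusion of \cite[Theorem 2.1]{tak}. In particular, the threshold in that
theorem cannot be chosen in terms of the distance of the body from the axis.
Our body is very long and has a complicated topology. Nothing is claimed for
simple shapes or for translation.
\end{rmk}

\section{Preliminary results}
\subsection{A criterion for non-attainability}

Let $u_s$ be a Leray solution. It is smooth up to $\partial D$, and the form
$A_{u_s}$ generates a $C_0$-semigroup $T(t)$ on $L^2_\sigma(D)$. The essential
spectral radius of $T(t)$ is at most $1$ (cf.\ \cite{gn}). Indeed, if unit
vectors $d_n$ tend weakly to zero, then $T(\cdot)d_n\to0$ in
$L^2(0,t;L^2_{\rm loc})$. As $\nabla u_s\in L^2$, the term
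$(d\cdot\nabla u_s,\bar d)$ disappears from the energy identity in the limit,
and $\limsup\|T(t)d_n\|\le1$. Hence the resolvent is meromorphic in
$\re\lambda>0$. So is the \emph{response} $d(\lambda)$, defined by
\begin{equation}\label{resp}
d-b+\lambda^{-1}[b,u_s]\in V(D),\qquad
\lambda(d,\varphi)+A_{u_s}(d,\varphi)=0\quad(\varphi\in C^\infty_{0,\sigma}(D)).
\end{equation}
It does not depend on the choice of $\chi$, and its poles are eigenvalues.

\begin{prop}\label{crit}
Suppose that the response of every Leray solution has a pole in
$\re\lambda>0$. Then the conclusions of Theorems \ref{thm1} and \ref{thm2} hold
for $\O$ and $a$.
\end{prop}

We need some facts on strong solutions. An \emph{adjoint solution} is a backward
solution $\varphi$ of $(d,\partial_t\varphi)=A_{u(t)}(d,\varphi)$,
$d\in C^\infty_{0,\sigma}(D)$, with final value $\varphi(T)\in L^2_\sigma(D)$.

\begin{lem}\label{strong}
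\begin{enumerate}
\item A unique strong solution exists as long as $\|\nabla u(t)\|$ stays
bounded. Existence on $[0,T]$ is an open condition on $\psi$, and $u$ depends
continuously on $\psi$ in $C([0,T];L^2)$. For $t\ge1$, $u(t)\in L^2$ is
differentiable with respect to $\psi$ in directions $\eta$ with
$\int\eta\,dt=0$. The derivative is linear in $\eta$ and solves the linearized
equation.
\item With $v=u-\psi b$ and $3<q<\infty$,
\[
\tfrac{d}{dt}\|\nabla v\|^2+c\|\nabla^2v\|^2+c\|\partial_tv\|^2_{L^2(\supp b)}
\le C\big(1+\|u\|_q^{2q/(q-3)}\big)(1+\|\nabla v\|^2).
\]
Adjoint solutions satisfy the corresponding backward estimate.
\item $\|u(t)\|^2+\int_0^t\|\nabla u\|^2\le C_\psi+Ct$, with $C$ independent of
$\psi$.
\item Let $\psi=1$ on $[t_0,\infty)$. For
$\vartheta\in C_0^\infty(t_0,T)$ let $d_\vartheta$ solve the linearized equation
with $d_\vartheta(t_0)=0$ and with the boundary values of
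$h=\vartheta'b-\vartheta[b,u]$. If $\supp\vartheta\subset(t_0,1)$, then for
$t\ge1$ it is the derivative of $u$ in the direction $\vartheta'$. For every
adjoint solution,
\begin{equation}\label{dual}
(d_\vartheta(T),\varphi(T))=\int\{(h,\partial_t\varphi)-A_u(h,\varphi)\}\,dt
=\int\vartheta(t)\,y_\varphi(t)\,dt,
\end{equation}
where $y_\varphi$ is real-analytic on $(t_0,T)$ and independent of $\vartheta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi=(1-\chi_1)\omega_0\times x$, where $\chi_1$ is an axisymmetric cut-off
equal to $1$ near $\supp b$. Let $X_\alpha=\exp(-\alpha[\xi,\cdot])$ be the
push-forward by the volume preserving flow of $\xi$. With
$\Psi=\int_0^t\psi$, the field $\tilde v=X_{\Psi(t)}v$ solves
\[
\partial_t\tilde v+X_\Psi AX_{-\Psi}\,\tilde v=F(\Psi,\psi,\psi',\tilde v),
\]
where $A$ is the Stokes operator. The flow is the identity near $\supp b$ and a
rotation outside a compact set. Hence $X_\alpha AX_{-\alpha}:D(A)\to L^2_\sigma$
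is analytic in $\alpha$ and has maximal $L^2$ regularity. The map $F$ is
analytic in all its arguments and consists of the convection term and terms of
order at most one with compactly supported coefficients. The contraction
principle and the implicit function theorem in
$H^1(0,T;L^2_\sigma)\cap L^2(0,T;D(A))$ give the assertion 1 (cf.\ \cite{ct}).
Note here that $\Psi(t)$, $t\ge1$, is not changed by $\eta$.

The assertion 2 follows by multiplying the equation by $Av$, because
$([\xi,v],Av)=O(\|\nabla v\|^2)$ and
$\|u\cdot\nabla u\|\le C\|u\|_q\|\nabla u\|^{1-3/q}\|\nabla u\|_{H^1}^{3/q}$.
In the adjoint equation one replaces $(\nabla u)^\top\varphi$ by
$-(\nabla\varphi)^\top u$ modulo a gradient. The assertion 3 is the energy
estimate with Hopf's extension of the boundary values.

Let $u^\tau$ correspond to $\psi+\tau\vartheta'$. The rotated field
$\exp(-\tau\vartheta S)u^\tau$ solves the equation with constant angular
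velocity in a slightly moving domain. It differs from
$X_{\tau\vartheta}u^\tau$ by the flow of the compactly supported field
$\chi_1\omega_0\times x$, so it is differentiable at $\tau=0$ in the interior of
$D$. The derivative solves the linearized equation, has the boundary values of
$h$, and equals $\partial_\tau u^\tau$ after $\supp\vartheta$. Testing the
equation of $d_\vartheta-h$ with $\varphi$ gives \eqref{dual}.

Finally, where $\psi=1$, replace $t$ by $t_1+\zeta(t-t_1)$ and apply the implicit
function theorem for complex $\zeta$ near $1$, as in \cite{ang}. This shows that
$\tilde v$, and then $X_\Psi\varphi$, are analytic in time with values in $H^2$.
Since $y_\varphi$ involves $u$ and $\varphi$ only on $\supp b$, it is analytic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Only the statement of Theorem \ref{thm1} needs proof. Fix $q$.

\emph{Step 1.} Let $u_s\in L^q$ be a Leray solution and $\lambda_0$ a pole of its
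response. Choose $0<\gamma<\re\lambda_0$ such that $T(1)$ has no spectrum on
$|z|=e^\gamma$. Let $\Pi$ be the finite rank spectral projection for
$|z|>e^\gamma$. Take $\vartheta_0\in C_0^\infty(0,1)$ whose Laplace transform
satisfies $\hat\vartheta_0(\lambda_0)\ne0$, and let $d^0$ be $d_{\vartheta_0}$
for $u=u_s$. Its Laplace transform is
$\lambda\hat\vartheta_0(\lambda)d(\lambda)$. Hence $d^0$ is not
$O(e^{\gamma t})$, and $\Pi d^0(2)\ne0$.

We claim that there are $c_1,\delta>0$ with the following property. If a global
solution satisfies $\|u(t)-u_s\|_q\le\delta$ for large $t$, then for some
arbitrarily large $\tau$ and $\vartheta=\vartheta_0(\cdot-\tau)$,
\begin{equation}\label{cone}
d_\vartheta(\tau+2)\in\K:=\{x\mid\|\Pi x\|>c_1\|(1-\Pi)x\|\}.
\end{equation}
Otherwise take counterexamples $u_n$ for $c_1=\delta=1/n$. By Lemma
\ref{strong}(3) we can choose large $\tau_n$ with
$\int_{\tau_n-1}^{\tau_n+2}\|\nabla u_n\|^2\le C$. Shift $\tau_n$ to $0$. By
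Lemma \ref{strong}(2), $[b,u_n]\wto[b,u_s]$ in $L^2(0,1;H^1)$. The adjoint
solutions with $\|\varphi(2)\|\le1$ are uniformly bounded in
$H^1(0,1;L^2(\supp b))\cap L^2(0,1;H^1)$. For a fixed final value they converge
in this space, by the same estimate for differences. Thus \eqref{dual} gives
$d_n(2)\wto d^0(2)$, which contradicts $\Pi d^0(2)\ne0$.

Use an equivalent norm adapted to $T(1)$, adjusting $c_1$. If
$\|\bar u(t)-u_s\|_q\le\delta$, the time-one propagators of the equation
linearized at $\bar u$ differ from $T(1)$ by $O(\delta)$, by the energy
estimate. After decreasing $\delta$, we therefore have the following
alternative for its solutions, observed at unit time steps. A solution which
enters $\K$ stays there and grows at least like $e^{\gamma't}$ with
$\gamma'>\gamma$. A solution which never enters $\K$ is $O(e^{\gamma t})$.

\emph{Step 2.} If a global solution converges in $L^q$, its limit is a Leray
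solution. This follows by averaging the equation and the energy identity in
time and using Lemma \ref{strong}(3) and lower semicontinuity. Cover the Leray
solutions in $L^q$ by countably many balls with centres $u_i$ and radii
$\delta_i/2$, where $\delta_i$ is given by Step 1. Let $\Rp_{i,n}$ be the set of
$\psi$ for which the solution is global and
\[
\|\nabla u(t)\|\le n\quad(t\le n),\qquad\|u(t)-u_i\|_q\le\delta_i\quad(t\ge n).
\]
These sets are closed by Lemma \ref{strong}(1),(2), and they cover all $\psi$
which lead to convergence. It remains to show that they have no interior.

\emph{Step 3.} If $\Rp_{i,n}$ has interior, it has an interior point $\psi$ with
$\psi=1$ on $[t_0,\infty)$ for some $t_0<1$. Take $\tau>n$ as in \eqref{cone} and
put $T=\tau+2$. If $\varphi(T)$ annihilates $d_\vartheta(T)$ for all
$\vartheta\in C_0^\infty(t_0,1)$, then $y_\varphi=0$ on $(t_0,1)$, hence on
$(t_0,T)$. So the vector in \eqref{cone} lies in the closure of the space of
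these $d_\vartheta(T)$. Since $\K$ is open, $d_\vartheta(T)\in\K$ for some
$\vartheta\in C_0^\infty(t_0,1)$.

Choose $\psi_1\in\Rp$ with $\psi_1'>0$ on $(0,1)$ and $\int(\psi_1-\psi)=0$. Then
$\psi_2=\psi_1+c\vartheta'\in\Rp$ for small $c>0$. For $j=1$ or $j=2$, the
derivative of $u$ in the direction $\psi_j-\psi$ is not $O(e^{\gamma t})$, so it
enters $\K$. For small $\alpha>0$, the solution $u^\alpha$ for
$\psi+\alpha(\psi_j-\psi)\in\Rp_{i,n}$ is then such that $u^\alpha-u$ enters
$\K$. This difference solves the equation linearized at $(u+u^\alpha)/2$, so it
grows exponentially in $L^2$. This contradicts Lemma \ref{strong}(3).
\end{proof}

\subsection{Approximation lemmas}

\begin{lem}\label{thin}
Let $\Gamma$ be a compact set of finite one-dimensional Hausdorff measure which
lies in finitely many planes. Then $C^\infty_{0,\sigma}(\Omega\setminus\Gamma)$
is dense in $V(\Omega)$.
\end{lem}

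\begin{proof}
If $f\in H^{-1}(\Omega)$ annihilates this space, then $f=\nabla p$ in
$\Omega\setminus\Gamma$. The planes cut each ball into convex pieces, on which
$p\in L^2$ by Ne\v cas' inequality. Thus $f-\nabla p\in H^{-1}_{\rm loc}(\Omega)$
is supported in $\Gamma$. As $\Gamma$ has zero capacity, $f=\nabla p$ in
$\Omega$.
\end{proof}

\begin{lem}\label{balls}
Let $\Omega'\subset\Omega$ be bounded and Lipschitz. Let $M$ be smooth and
positive on $\overline{\Omega'}$ and zero elsewhere. For each lattice cube of
side $d$ in $\Omega'$, with centre $x_j$, remove the concentric ball of radius
$r_j=d^3M(x_j)/6\pi$, and call the result $\Omega_d$. Let $g(x,n)$ be a smooth
field on $\overline{\Omega'}\times S^2$ with zero flux and mean $\bar g(x)$ over
$S^2$. Then there are solenoidal fields $Z_d$, supported in the cubes and equal
to $g(x_j,\cdot)$ on the $j$-th sphere, which are bounded in $H^1$, tend to $0$
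in $L^4$, and satisfy
\[
(\nabla Z_d,\nabla w_d)\to-(M\bar g,w)\qquad
\text{whenever }V(\Omega_d)\ni w_d\wto w\text{ in }H^1 .
\]
Moreover, a solenoidal $\varphi$ which is smooth on $\overline{\Omega'}$ can be
modified in the cubes to $\varphi_d$, vanishing on the balls, such that
$\varphi_d-\varphi$ is bounded in $H^1$, tends to $0$ in $L^4$, and
$(\nabla\varphi_d,\nabla w_d)\to(\nabla\varphi,\nabla w)+(M\varphi,w)$.
\end{lem}

\begin{proof}
We follow \cite{all,dgr}. Take the decaying Stokes flow outside the $j$-th ball
with the given data, extend it solenoidally into the ball, and cut off its
vector potential in $d/8<|x-x_j|<d/4$. The result $z_j$ has
$\|\nabla z_j\|^2\le Cr_j$ and $\|z_j\|_4^4\le Cr_j^3$. Outside the ball, its
Stokes residual is supported in that shell and is bounded by $Cr_j/d^3\le C$.
The integral of the residual is minus the force exerted by the ball, that is,
$-6\pi r_j\bar g(x_j)$ by the reciprocal theorem. So the sum of the residuals
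tends weakly in $L^2$ to $-M\bar g$, and we put $Z_d=\sum z_j$. For the last
assertion take $g=-\varphi(x)$ and remove $\varphi-\varphi(x_j)$ on the balls by
correctors of total energy $O(\sum r_j^3)$.
\end{proof}

We next describe a porous plug. Fix a smooth $\beta\ge0$ on $S^2$, rotationally
symmetric and positive exactly on a small open cap, with $\int\beta=1$. The
\emph{plug} is the set $\{r_0/2<|x|<r_0,\ \beta(x/|x|)>0\}$. The field
$e=\beta x/|x|^3$ carries unit flux through it. For $m,\iota>0$ put
$M=r_0m/(\beta+\iota)$ on the plug. Let $\varphi$ be solenoidal, zero on the
lateral boundary, and have outward flux $\fl(\varphi)$. Since
$\int r_0|x|^{-3}x\cdot\varphi=\fl(\varphi)$, the Schwarz inequality gives
\begin{equation}\label{plug}
|(Me,\varphi)-m\fl(\varphi)|\le(4\pi m\iota)^{1/2}\|M^{1/2}\varphi\|,\qquad
(Me,e)\le m.
\end{equation}
We call $m$ the resistance of the plug. The number $\iota$ is always taken so
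small that this error is negligible.

Finally, we shall repeatedly use the following \emph{contour argument}. Let
$Y_k$ be holomorphic near a closed disc and uniformly bounded on its boundary.
Suppose that $Y_k$ converges weakly on the boundary to a meromorphic function
$Y$. Then $\oint\lambda^jY\,d\lambda=0$ for all $j\ge0$, so $Y$ has no pole in
the disc.

\section{Proof of the main theorems}

We first construct the chamber (Subsections \ref{s41} and \ref{s42}) and the
device which collects pressure (Subsection \ref{s43}). They are put together in
Subsection \ref{s44}.

\subsection{A forced flow which is unique and unstable}\label{s41}

\begin{lem}\label{jet}
There is a radial $W\in C_0^\infty(\R^2)$ such that the Navier-Stokes operator
linearized at the parallel flow $W(y)e_t$, $(y,t)\in\R^2\times\R$, has an
eigenfunction $v(y)e^{it}$, $v\in H^1(\R^2)$, whose eigenvalue has real part
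greater than $3$.
\end{lem}

\begin{proof}
Let $\varrho=|y|$ and take $W=\Lambda W_0(\varrho)$. Consider axisymmetric
disturbances without swirl, with vorticity $\varrho\zeta(\varrho)e^{it}$ and
eigenvalue $-ic\Lambda$. With the radial Laplacian $\Delta_4$ of $\R^4$, the
equation reads
\begin{equation}\label{ray}
(W_0-c)\zeta+(W_0''-W_0'/\varrho)g=i\Lambda^{-1}(1-\Delta_4)\zeta,\qquad
(1-\Delta_4)g=\zeta .
\end{equation}
First let $\Lambda=\infty$ and $W_0(\varrho)=U_n(\varrho-n)$, where $U_n$ is the
mollification at scale $1/n$ of the function equal to $0$, $y$, $1$ on $y\le0$,
$0\le y\le1$, $y\ge1$. For $\operatorname{Im}c>0$, \eqref{ray} is an integral
equation for $g(n+\cdot)$ on $[-1,2]$. Its kernel is uniformly Lipschitz, and
$U_n''\to\delta_0-\delta_1$. So the compact integral operator converges, in the
operator norm of $C^{1/2}$, to that of
\[
g(y)=\frac{e^{-|y|}g(0)}{2c}+\frac{e^{-|y-1|}g(1)}{2(1-c)} .
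\]
This is Rayleigh's shear layer. It has a nonzero solution if and only if
$(2c-1)^2=-e^{-2}$. By Rouch\'e's theorem for operator functions, \eqref{ray}
with $\Lambda=\infty$ has a solution with $\operatorname{Im}c>0$ for some $n$.

The map $\zeta\mapsto(W_0''-W_0'/\varrho)g$ is compact on $L^2(\R^4)$, and
$(W_0-c-i\Lambda^{-1}(1-\Delta_4))^{-1}$ converges strongly to $(W_0-c)^{-1}$.
Their product converges in norm, so the root persists for large $\Lambda$.
Finally we subtract $1$ from $W_0$ and from $c$.
\end{proof}

Put $y=(r-R,x_3)$ for a large integer $R$, and let $G=\{|y|<R/2\}$ be a solid
torus. Take $\chi_0\in C_0^\infty(\{|y|<1/2\})$ equal to $1$ near $0$, and put
\[
u_R=\varpi\chi_0(y/R)x^\perp+W(y)e_\theta,\qquad
f_R=u_R-\Delta u_R+u_R\cdot\nabla u_R .
\]
The gradient of the first term of $u_R$ is bounded by $C\varpi$. We study
\begin{equation}\label{model}
u-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad u\in V(G).
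\end{equation}

\begin{lem}\label{ring}
If $\varpi>0$ is small and then $R$ is large, $u_R$ is the only solution of
\eqref{model} with $f=f_R$. The linearization at $u_R$ is injective, and the
linearized evolution has an eigenvalue with real part greater than $1$.
\end{lem}

\begin{proof}
Suppose that, along a sequence $R\to\infty$, there are nonzero $w\in V(G)$ with
\begin{equation}\label{diff}
w-\Delta w+u_R\cdot\nabla w+w\cdot\nabla u_R+\tau w\cdot\nabla w+\nabla p=0,
\qquad\tau\in\{0,1\}.
\end{equation}
If $\tau=1$, then $w+We_\theta$ solves the equation for a disturbance of
$\varpi\chi_0x^\perp$ with a uniformly bounded force supported in
$\{y\in\supp W\}$. Its energy identity gives $\|w\|_{H^1}\le C\sqrt R$. We may
therefore normalize $\|w\|_{H^1}=\sqrt R$, at the price of replacing $\tau$ by a
bounded number. The cylindrical components of $w$ are now bounded in
$L^2(S^1_\theta;H^1(\R^2_y))$. With $w'=(w_r,w_3)$, the energy identity for
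\eqref{diff} gives
\begin{equation}\label{one}
1\le C\varpi+C/R+C\|w'\|_{L^2(S^1\times\supp W)} .
\end{equation}

We show that $w$ is precompact in $L^2_{\rm loc}(S^1\times\R^2)$. Let $j_\alpha$
be a radial mollifier on $\R^3$ at scale $\alpha$. On bounded sets of $y$, the
norms of $w-j_{1/n}*w$ and $j_n*w$ in $L^2(d\theta\,dy)$ are $O(1/n)$. There is a
radial $k_n\in C_0^\infty(\R^3)$ with $\Delta k_n=j_n-j_{1/n}$. The operator
$\curl\curl(k_n*\cdot)$ annihilates gradients, commutes with rotations, and maps
$w$ to $w_n=(j_{1/n}-j_n)*w$. For bounded $y$, the first term of $u_R$
contributes $\varpi\partial_\theta w+2\varpi e_3\times w$ to \eqref{diff}, where
$\partial_\theta$ acts on cylindrical components. Applying the operator to
\eqref{diff}, we find that $\partial_\theta w_n$ is bounded in
$L^1(S^1;L^\infty_{\rm loc})$ for fixed $n$. As $w_n$ is bounded in
$L^2(S^1;W^{1,\infty}_{\rm loc})$, it is precompact, and hence so is $w$.

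A limit $(v,v_\theta)$ of $(w',w_\theta)$ has norm at most $1$ in
$L^2(S^1;H^1(\R^2))$. Testing \eqref{diff} with
$\phi(\theta)(R/r)\nabla_y^\perp g(y)$, we obtain
\[
\varpi\partial_\theta v+\tau v\cdot\nabla_yv+v-\Delta_yv+\nabla_yp
=2\varpi v_\theta e_r,\qquad\nabla_y\cdot v=0 .
\]
This is a time-periodic planar flow. If $v_\alpha$ is a mollification with
compactly supported Fourier multiplier, then
$\|(v\otimes v)_\alpha-v_\alpha\otimes v_\alpha\|\le C\alpha\|\nabla v\|^2$ and
$\|\nabla v_\alpha\|\le C\alpha^{-1}\|v_\alpha\|$. Hence
$\varpi\partial_\theta\|v_\alpha\|\le C(\|\nabla v\|^2+\|v_\theta\|)$, and
$v\in L^\infty(S^1;L^2)$. The energy identity is therefore valid and gives
$\|v\|_{L^2(S^1;H^1)}\le2\varpi$. This contradicts \eqref{one} for small
$\varpi$.

For the eigenvalue, consider the angular mode $e^{iR\theta}$ and write
$\lambda=\mu-i\varpi R$. As $R\to\infty$, the resolvent equation tends, on
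compactly supported test fields, to that of Lemma \ref{jet} with the additional
terms $v+2\varpi e_3\times v$. Indeed, a solenoidal test field of this mode is
determined by its meridional components. For small $\varpi$ the limit has an
eigenvalue with $\re\mu>1$. Take a small circle around it, and a compactly
supported force for which the solution has a pole there. The forms are coercive
in $H^1$, uniformly in $R$, up to the $L^2$ norm on $\supp W$. So the solutions,
normalized per unit length, are bounded on the circle. Otherwise we would obtain
a nonzero solution of the homogeneous limit equation there. The contour argument
yields an eigenvalue for large $R$.
\end{proof}

For a solution $u$ of \eqref{model} let $B_u$ be the linearized form, and define
$Y(\lambda)\in V(G)$ by $\lambda(Y,\varphi)+B_u(Y,\varphi)=(f,\varphi)$.

\begin{lem}\label{pole}
There is $f\in C^\infty(\overline G)$ such that \eqref{model} has exactly one
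solution and $Y$ has a pole with $\re\lambda>1$.
\end{lem}

\begin{proof}
For $v\in C^\infty_{0,\sigma}(G)$, choose $f$ so that $u_R+\alpha v$ solves
\eqref{model}. For small $\alpha$ it is the only solution, by Lemma \ref{ring}
and compactness. Let $\lambda_0$ be the eigenvalue from that lemma, and
$\varphi$ an adjoint eigenfunction. Suppose that, for every $v$ and all small
$\alpha$, $Y$ has no pole in a small disc around $\lambda_0$. Then
$\dot Y=\partial_\alpha Y|_{\alpha=0}$ is holomorphic there by Cauchy's formula,
and
\[
\lambda(\dot Y,\varphi)+B_{u_R}(\dot Y,\varphi)
=B_{u_R}(v,\varphi)-(v\cdot\nabla Y+Y\cdot\nabla v,\varphi).
\]
At $\lambda=\lambda_0$ the left side vanishes, and
$B_{u_R}(v,\varphi)=-\lambda_0(v,\varphi)$. Since $v$ is arbitrary,
\begin{equation}\label{inv}
\lambda_0\curl\varphi=\curl\{Y\cdot\nabla\varphi+(\nabla\varphi)^\top Y\},
\qquad Y=Y(\lambda_0).
\end{equation}
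Both $Y$ and $\varphi$ are smooth, solenoidal and zero on $\partial G$. Let $t$
be the distance to $\partial G$ and suppose that $\varphi=O(t^j)$. The normal
components of $Y$ and $\varphi$ are $O(t^2)$ and $O(t^{j+1})$. So the field in
braces has tangential part $O(t^{j+1})$ and normal part $O(t^j)$. By
\eqref{inv}, $\curl\varphi=O(t^j)$, and hence $\varphi=O(t^{j+1})$.

Thus $\varphi$ vanishes to infinite order on $\partial G$, and we extend it by
zero. The adjoint equation shows that $z=(\varphi,\curl\varphi)$ satisfies
$|\Delta z|\le C(|z|+|\nabla z|)$. Aronszajn's unique continuation theorem
\cite{aro} gives $\varphi=0$, a contradiction.
\end{proof}

\subsection{The chamber}\label{s42}

We now remove the force and the friction. A \emph{system}
$(\Omega,M,f,e)$ consists of the following data. The set $\Omega$ is open and
Lipschitz. It is either bounded, or agrees outside a ball with two opposite
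semi-infinite circular pipes of radius $1$. The functions $M\ge0$ and $f$ are
bounded with bounded support. The \emph{lift} $e\in H^1_{\rm loc}$ is solenoidal
and, far out in the pipes, is the Poiseuille flow with flux $K$. Only the class
$e+V(\Omega)$ matters. Throughout, $K>0$ is smaller than an absolute constant.
Put $c(v,\varphi)=(\nabla v,\nabla\varphi)+(Mv,\varphi)$. A stationary solution
$u\in e+V(\Omega)$ and its response $Y(\lambda)\in e_\lambda+V(\Omega)$ satisfy
\[
c(u,\varphi)+(u\cdot\nabla u,\varphi)=(f,\varphi),\qquad
\lambda(Y,\varphi)+c(Y,\varphi)+(u\cdot\nabla Y+Y\cdot\nabla u,\varphi)=(f,\varphi)
\]
for $\varphi\in C^\infty_{0,\sigma}(\Omega)$. Here $e_\lambda$ is $e$, modified
in the pipes so that far out it is the parallel flow of flux $K$ for which
$(\lambda-\Delta)e_\lambda$ is constant. It can be chosen holomorphic in
$\re\lambda>0$. As $K$ is small, the form is coercive up to a compact term, so
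$Y$ is meromorphic there. We call the system \emph{excitable} if
\begin{itemize}
\item[(E1)] for some lift, $Q(w):=c(w,w)+(w\cdot\nabla e,w)\ge c_0\,c(w,w)$ on
$V(\Omega)$ with $c_0>0$;
\item[(E2)] the response of every stationary solution has a pole with
$\re\lambda>1$.
\end{itemize}
By Lemma \ref{pole}, $(G,1,f,0)$ is excitable.

Consider systems which agree outside a fixed ball. We say that they
\emph{converge} if the following hold for every sequence $w_k\in V(\Omega_k)$
with $c_k(w_k,w_k)$ bounded and $w_k\wto w$ in $H^1$.
\begin{itemize}
\item[(i)] $w\in V(\Omega)$.
\item[(ii)] Each $\varphi$ in a dense subset of $V(\Omega)$ is the limit in
$L^2\cap L^4$ of a $c_k$-bounded sequence $\varphi_k\in V(\Omega_k)$, independent
of $w_k$, with $c_k(\varphi_k,w_k)\to c(\varphi,w)$.
\item[(iii)] For suitable lifts, $e_k-e\to0$ in $L^4$ with supports in a fixed
ball, and $(f_k,w_k)-c_k(e_k,w_k)\to(f,w)-c(e,w)$.
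\end{itemize}

\begin{lem}\label{open}
If the limit is excitable, so is the $k$-th system for large $k$.
\end{lem}

\begin{proof}
By adding a sequence from (ii) to $e_k$, we may assume that $e$ satisfies (E1).
By a diagonal argument, (ii) holds for all $\varphi\in V(\Omega)$. Given
$w_k\wto w$, let $\varphi_k$ be the sequence for $\varphi=w$ and put
$r_k=w_k-\varphi_k$. Local compactness and the smallness of $K$ in the pipes give
\begin{equation}\label{split}
Q_k(w_k)=Q(w)+Q_k(r_k)+o(1),\qquad Q_k(r_k)\ge\tfrac12c_k(r_k,r_k)-o(1).
\end{equation}
The first identity also holds for $c_k$ in place of $Q_k$. Hence (E1) holds
uniformly for large $k$.

Suppose that stationary solutions $u_k=e_k+w_k$ violate (E2). By (E1) and (iii)
the $w_k$ are bounded, and a weak limit gives a stationary solution $u=e+w$. The
energy identities show that $Q_k(w_k)\to Q(w)$. So $u_k-u\to0$ in $L^4$ by
\eqref{split}. Take a small circle in $\re\lambda>1$ around a pole of $Y$, with
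no eigenvalue on it. The linearized forms are uniformly coercive up to the $L^2$
norm on a fixed ball. As in Lemma \ref{ring}, $Y_k-e_{k,\lambda}$ is therefore
bounded on the circle and converges weakly to $Y-e_\lambda$. This contradicts
the contour argument.
\end{proof}

\begin{prop}\label{chamber}
For every small $K>0$ there is an excitable system $(\Omega_*,0,0,e)$ with pipes
and flux $K$, such that $\Omega_*$ is smooth and connected, its complement is
connected, and $e=0$ on $\partial\Omega_*$.
\end{prop}

\begin{proof}
We modify $(G,1,f,0)$ four times, using Lemma \ref{open} each time.

\emph{Step 1.} Let $\beta_i^\pm$ be copies of $\beta$ on six disjoint caps
centred at $\pm e_i$. Put
$g(x,n)=C\sum_if_i(x)(\beta_i^+-\beta_i^-)(n)\,n$, with $C$ such that
$\bar g=f$. By Lemma \ref{balls}, the systems $(G_d,0,0,Z_d)$ converge to
$(G,1,f,0)$. We fix one which is excitable. It is driven only by normal
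velocities on finitely many caps.

\emph{Step 2.} Join the spheres to $\partial G$ by disjoint polygonal arcs which
avoid the caps, and choose a lift vanishing near the arcs. By Lemma \ref{thin}
the system remains excitable when thin neighbourhoods of the arcs are made
solid. The solid now has connected interior. Shrinking lengths by a factor
$\alpha<1$ multiplies fluxes by $\alpha$ and eigenvalues by $\alpha^{-2}$. So we
may assume that the total inflow is $K$. Call the resulting domain $\Omega_0$.

\emph{Step 3.} Behind each cap with nonzero flux $K_j$, reserve a plug inside the
ball. Through the solid, join the inner faces of the inflow plugs by disjoint
tubes to the end of one pipe, and those of the outflow plugs to the end of the
other. We obtain Lipschitz domains $\Omega_+$ and $\Omega_-$ with connected
boundaries. The closures of $\Omega_0,\Omega_+,\Omega_-$ are disjoint. Extend
the lift by $K_j\beta x/|x|^3$ in the plugs, in local coordinates, and then to
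$\Omega_\pm$. For small $K$, Hopf's construction gives a lift satisfying (E1) in
$\Omega_\pm$. The bound on $K$ depends only on the cross-section of the pipe,
see Amick \cite{ami} or \cite[Chapter XIII]{book}. The system on
$\Omega_0\cup\Omega_+\cup\Omega_-$ decouples, and its response has a pole in
$\Omega_0$. So it is excitable.

Now open the plugs, with resistances $k/|K_j|$. As $k\to\infty$ these systems
converge to the decoupled one. Conditions (i) and (ii) are clear. For (iii),
\eqref{plug} shows that $(M_ke,w_k)$ is, up to $o(1)$, $k$ times the sum of the
fluxes of $w_k$ through the plugs in the direction of $e$. This sum is zero,
because $w_k$ has zero flux in both pipes. We fix a large $k$.

\emph{Step 4.} Replace $M$ in the plugs by small solid balls, using the last
assertion of Lemma \ref{balls} for the test fields and for the lift. Join all
solid components by polygonal arcs. Finally make a thin neighbourhood of these
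arcs and of the bounded part of the boundary solid, so that the boundary becomes
smooth and both the fluid and the solid are connected. Lemma \ref{thin} applies,
with a lift that carries the flux away from the added solid.
\end{proof}

\subsection{The collector}\label{s43}

We magnify the unit cylinder by $1/\rho$ around the point $(1,0,0)$. Put
$Z=\{|(x_1+1/\rho,x_2)|\le1/\rho\}$ and $B=\{|x|<1/(4\rho)\}$. Outside $Z$ let
$U$ be the magnified field $\rho^{-1}(r^{-2}-1)x^\perp$, and put $U=0$ in $Z$.
This is the Couette flow relative to the cylinder. It is harmonic outside $Z$,
and tends to $-2x_1e_2$ on $x_1>0$ as $\rho\to0$. We have
$(\nabla U,\nabla\varphi)=J(\varphi)$ for $\varphi\in H_0^1(B)$, where $J$ is the
integral over $\partial Z$ of $\varphi$ against the jump of the normal
derivative.

A \emph{collector} is a smooth connected solid $T\subset B$, with connected
complement in $B$. Outside a fixed ball it is $Z$ with a straight circular tube
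of fixed radius bored along the negative $x_1$-axis. Let $z\in V(B)$ be
determined by $U+z=0$ on $T$ and
\[
\Lc(\varphi):=(\nabla z,\nabla\varphi)+J(\varphi)=0\qquad
(\varphi\in V(B\setminus T)).
\]
Call $\varphi\in H^1(B)$ admissible if it is solenoidal and vanishes on $T$. Let
$\fl(\varphi)$ be its flux through the tube, towards the axis of $Z$.

\begin{prop}\label{coll}
For a sequence $\rho\to0$ there are collectors, numbers $P$, and admissible
fields $\Phi$ with $\fl(\Phi)=1$ such that, with $s=\rho^{90}$,
\begin{gather}
\|\nabla z\|\le C,\qquad\|\Phi\|^2_{H^1(B)}\le s^{-2}\rho^{-1/2},\qquad
s^{-1}\rho^{1/2}\le|P|\le Cs^{-1}\rho^{-1/4},\label{c1}\\
|\Lc(\varphi)-P\fl(\varphi)|\le C\rho^{3/2}\|\nabla\varphi\|_{L^2(B)}
\quad\text{for all admissible }\varphi.\label{c2}
\end{gather}
Outside a fixed ball, $\Phi$ is the Poiseuille flow in the tube and satisfies
$|\nabla^j\Phi|\le C|x|^{-2-j}$, $j=0,1$, outside $Z$.
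\end{prop}

\begin{proof}
\emph{Step 1. The tree.} Let $\eta=1/2000$. Take a large integer $m$ and put
$\sigma=m^{-1/(1-\eta)}$, so that $m\sigma=\sigma^\eta\le1/100$. The root is the
point $(H,0,0)$, with $H$ large. It has generation $0$ and is joined to the
origin by a segment. A node $\nu$ of generation $j$ is joined to $m$ children at
distance $\sigma^j$ in the plane $x_3=0$. Their directions are equally spaced
within $\pi/4$ of the direction of the segment arriving at $\nu$. The closure
$\Gamma$ of the infinite tree is planar and has finite length. The ball $B_\nu$
of radius $4\sigma^j$ around $\nu$ meets $\Gamma$ only in the arriving segment
and in the subtree of $\nu$. The latter lies within distance $2\sigma^j$ of
$\nu$.

Stop at generation $n$, and put $s=\sigma^n$ and $\rho=s^{1/90}$. There are
$N=m^n=s^{-1+\eta}$ leaves. Thicken each segment arriving at generation $j$ to a
square bar, extending $\kappa\sigma^j$ beyond it in each coordinate direction of
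the segment. Put a ball of radius $r_0s$ at each leaf. Let $T_c$ be the union of
this solid with $Z$. Let $z_c$ and $\Lc_c$ be defined as above for $T_c$, and put
$v=U+z_c$. The constants $m,H,r_0,\kappa$ will be fixed in this order,
independently of $n$.

\emph{Step 2. The tree hardly screens its leaves.} Let $\bar v_\nu$ be the mean
of $v$ on $B_\nu$. Fix an absolute $\delta_0$ such that every Stokes flow $h$ in
$B_4=\{|x|<4\}$ with $\|\nabla h\|\le\delta_0$ satisfies
$|h-\bar h|+|\nabla h|\le1/4$ on $B_2$. Call $\nu$ \emph{good} if
$\|\nabla v\|_{L^2(B_\nu)}\le\delta_0\sigma^{j/2}|\bar v_\nu|$. We claim that, if
$r_0$ and $\kappa$ are small enough, then each child $\nu'$ of a good node is
good and $|\bar v_{\nu'}|\ge|\bar v_\nu|/2$.

Otherwise, rescale counterexamples with $r_0,\kappa\to0$ to $B_4$, with means of
length $1$. The solids shrink to a subset of a fixed planar set $\Gamma'$ of
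finite length. By Lemma \ref{thin}, a weak limit $h$ of the flows $v_k$ is a
Stokes flow in all of $B_4$. The convergence is strong in $H^1(B_2)$. To see
this, use Lemma \ref{thin} to find a solenoidal $h'$ which vanishes near
$\Gamma'$ and is arbitrarily close to $h$ in $H^1(B_3)$. Test the equation of
$v_k$ with a truncation of $v_k-h'$ in the shell $5/2<|x|<3$. Only one square bar
crosses this shell. The fluid part of the shell is the union of its
intersections with five half-spaces, which are uniformly Lipschitz and overlap
uniformly. So Bogovskii's constant is uniform, and
\[
\limsup\|\nabla(v_k-h')\|^2_{L^2(B_2)}\le C\|h-h'\|_{H^1(B_3)} .
\]
This proves strong convergence. On the ball of a child, $h$ has mean of length
at least $3/4$ and $\|\nabla h\|\le C\sigma^{3/2}<\delta_0\sigma^{1/2}/4$ for
large $m$. This is a contradiction.

The root is good and $|\bar v|\ge1$ there. Indeed, for the limit shear flow its
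mean has length $2H$, while the gradient is independent of $H$. It therefore
suffices to see that $\|\nabla z_c\|\to0$ as $r_0,\kappa,\rho\to0$. Cut off the
stream function of $U$ outside a fixed ball containing the tree. The resulting
field $F_\rho$ converges in $H^1$ to an element of $V(\{x_1>0\})$. By Lemma
\ref{thin} this limit is close to some
$F\in C^\infty_{0,\sigma}(\{x_1>0\}\setminus\Gamma)$. Since $z_c$ minimizes the
Dirichlet integral, $\|\nabla z_c\|\le\|\nabla(F-F_\rho)\|$, which is small.

Hence every leaf $l$ is good and $|\bar v_l|\ge2^{-n}\ge s^\eta$.

\emph{Step 3. The pressure on a leaf.} On each leaf ball take six caps as in
Proposition \ref{chamber}, in a frame chosen so that they avoid the bar. If
$r_0$ and then $\kappa$ are small, the $\beta$-averages of the pressure of $v$ on
some pair of opposite caps differ by at least $c|\bar v_l|/s$. Indeed, rescale to
$B_4$ with $|\bar v_l|=1$ and let $\kappa\to0$. By Lemma \ref{thin} the limit is
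a Stokes flow outside $B_{r_0}$, and the convergence is smooth near the caps.
Let $h$ be the Stokes flow in $B_4$ with the same values on $\partial B_4$. We
have $|h(0)|\ge1/2$, after decreasing $\delta_0$ at the outset if necessary. The
difference from $h$ has Dirichlet integral $O(r_0)$. As $r_0\to0$, the flow
magnified by $1/r_0$ thus tends to Stokes' flow past the unit sphere with
velocity $h(0)$ at infinity. Its pressure on the sphere is
$-\frac32h(0)\cdot n$ up to a constant, which proves the assertion. From now on
$r_0$ and $\kappa$ are fixed.

For a cap of the leaf $l$ we define a solenoidal field $\Phi_l$ with unit flux.
It comes in from $\partial B$ outside $Z$, and follows the branch to $l$ through
the fluid just above the tree. It enters the cap as $-\beta x/|x|^3$, returns
inside the bars within distance $\kappa\sigma^j/2$ of the segments, and leaves
along the tube of radius $\kappa/2$ around the negative $x_1$-axis. The piece
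belonging to a segment of generation $j$ is a rescaled copy of one of finitely
many fields, and has energy $O(\sigma^{-3j})$. Each such segment serves
$m^{n-j}$ leaves, and $\sigma^{-3j}m^{n-j}=s^{-3}(m\sigma^3)^{n-j}$. Summing over
generations, we get, for any choice of one cap per leaf,
\begin{equation}\label{route}
\Big\|\sum_lt_l\Phi_l\Big\|^2_{H^1(B)}\le Cs^{-3}\sum_lt_l^2 .
\end{equation}
Put $P_l=\Lc_c(\Phi_l)$. By \eqref{route}, $\sum P_l^2\le Cs^{-3}$. The normal
viscous stress vanishes on a no-slip wall. So the values of $P_l$ for two caps
of one leaf differ, up to sign, by the difference of the averaged pressures. We
can thus choose one cap on each of $N'\ge N/2$ leaves so that all the $P_l$ have
the same sign and $|P_l|\ge cs^{-1+\eta}$.

\emph{Step 4. Opening the caps.} Bore the channels and the tube just described.
Hollow out each chosen leaf to half its radius, and open a plug of resistance
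$s^{-3-8\eta}$ behind the chosen cap. Let $M$ be the friction coefficient of the
plugs, $c$ the associated form, and $V_o$ the space $V$ of the new fluid domain
in $B$. The new flow is $v+y$, where $y\in V_o$ and
$c(y,\varphi)=-\Lc_c(\varphi)$ for $\varphi\in V_o$.

Let $\varphi\in V_o$ have fluxes $t_l$ into the caps. Then $\sum t_l=0$, and
$\varphi-\sum t_l\Phi_l$ has zero flux through each cap. On this field $\Lc_c$
is the pairing with the traction of $v$ on the caps, modulo a constant pressure
on each. By boundary regularity that traction is at most
$Cs^{-3/2}\|\nabla v\|_{L^2(B_l)}$. Also
$|t_l|\le Cs\|\varphi\|_{L^2({\rm cap}_l)}$. Therefore
\[
|\Lc_c(\varphi)|\le Cs^{-1/2}\Big(\sum_l\|\varphi\|^2_{L^2({\rm cap}_l)}\Big)^{1/2}
\le Cs^{2\eta}c(\varphi,\varphi)^{1/2}.
\]
The second inequality follows from the trace inequality in the plugs, where
$M\ge cs^{-2-8\eta}$. Hence $c(y,y)\le Cs^{4\eta}$.

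Put $\Phi=\sum\Phi_l/N'$ and $P=\Lc_c(\Phi)+c(y,\Phi)$. By \eqref{route} and
\eqref{plug},
\[
\|\Phi\|^2_{H^1}\le Cs^{-2-\eta},\qquad c(\Phi,\Phi)\le Cs^{-2-9\eta}.
\]
The term $(My,\Phi)$ is negligible by \eqref{plug}, since the fluxes of $y$ add
up to zero. Thus
\[
|P|\ge cs^{-1+\eta}-Cs^{2\eta}s^{-1-\eta/2}\ge c's^{-1+\eta}.
\]
For fixed $n$, replace the plugs by small balls, connect the solid, and smooth
it, as in Step 4 of Proposition \ref{chamber}. By Lemmas \ref{thin} and
\ref{balls}, applied to this linear problem, the energy of $y$ and the number
$P$ change as little as we please. The field $\Phi$ is replaced by one whose
Dirichlet integral is close to $c(\Phi,\Phi)$. We now have a collector, and we
put $P=\Lc(\Phi)$. Since $9\eta<1/180$, \eqref{c1} follows.

\emph{Step 5. Proof of \eqref{c2}.} Put $\varphi_1=\varphi-\fl(\varphi)\Phi$, and
note that $|\fl(\varphi)|\le C\|\nabla\varphi\|$. Let $h$ be the Stokes flow in
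$B\setminus Z$ which vanishes on $\partial Z$ and equals $\varphi_1$ on the rest
of the boundary. Truncating $\varphi_1$ in the outer half of $B$ shows that
$\|\nabla h\|\le C\|\nabla\varphi\|$. By boundary regularity at scale $1/\rho$,
the fields $h$, $\nabla h$ and the pressure gradient are
$O(\rho^{3/2}\|\nabla\varphi\|)$ on any fixed ball.

Let $h_1$ be a truncation of $h$ which vanishes near the tree and near the mouth
of the tube, and equals $h$ outside a fixed ball. Integration by parts leaves
only terms in that ball, so $|\Lc(h_1)|\le C\rho^{3/2}\|\nabla\varphi\|$. Let
$h_2$ be a truncation of $\varphi_1$ to the half of the tube next to
$\partial B$. In the tube $z$ is a Stokes flow with zero flux and a closed end.
Its energy decays exponentially along the tube by the Saint-Venant estimate, so
$|\Lc(h_2)|\le Ce^{-c/\rho}\|\nabla\varphi\|$. Finally
$\varphi_1-h_1-h_2\in V(B\setminus T)$, where $\Lc$ vanishes.
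\end{proof}

\subsection{The body}\label{s44}

Fix a small $K$ and the system of Proposition \ref{chamber}, with a lift $e$
satisfying (E1). Let $\Omega^0$ be a bounded part of $\Omega_*$ beyond which the
pipes are straight and $e$ is the Poiseuille flow. Let $\Omega^j$ be $\Omega^0$
together with a length $j$ of both pipes. For $\rho$ as in Proposition
\ref{coll}, put
\[
\eps=\rho^{31},\qquad\delta=\rho^{1/4},\qquad L=\lceil\rho^{-91}\rceil,\qquad
\ell=\lceil\log^2\rho\rceil .
\]
We start with the solid cylinder $\{r\le1,\ -3\le x_3\le L+3\}$, with rounded
edges. At the points $p_j=(1,0,j)$, $1\le j\le L$, attach collectors scaled by
$\rho$. Continue their tubes radially to a main channel of radius $\delta$ along
the axis. The top of the main channel leads into a \emph{coil}. This is a tube
of radius $\delta$ around the helix $r=1/2$, $\theta=2\pi x_3+\pi$, which
descends to $x_3=0$. Below it, a conical funnel of fixed aperture leads to the
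inlet of a copy $x_*+\eps\Omega^\ell$ of the chamber. The outlet leads through a
second funnel and a tube of radius $\delta$ to the exterior. We smooth all
junctions. This defines $\O$, which is connected and has connected complement.

Let $\fl(\varphi)$ now denote the flux down the coil. It is the sum of the fluxes
through the collectors. We define $a$ by
\begin{equation}\label{adef}
aP\eps^2=-16K\ell/\pi,\qquad\text{so that}\qquad
c\ell\rho^{28.25}\le|a|\le C\ell\rho^{27.5}.
\end{equation}
For a field $w$ we write $\tilde w(x)=\eps w(x_*+\eps x)$. Then
$\|\nabla\tilde w\|^2=\eps\|\nabla w\|^2$. Below, $o(1)$ refers to $\rho\to0$,
and the constant in $CK$ is absolute.

We build an approximate solution $U=U_0+\sum z_j+E$. The first term is
\[
U_0=\chi_2(\rho^3r)\,\chi_3(x_3)\min(1,r^{-2})\,\omega_0\times x,
\]
where the cut-off $\chi_2$ is $1$ on $[0,1]$ and $0$ beyond $2$, and $\chi_3$ is
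$1$ on $[-4,L+4]$ and $0$ outside $[-5,L+5]$. Next,
$z_j(x)=a\rho z((x-p_j)/\rho)$. Finally $E\in V(D)$ carries the flux $K\eps$
around the circuit. It is a rescaled copy of $\Phi$ with flux $K\eps/L$ in each
collector, and $\tilde E=e$ in $\Omega^\ell$. In the funnels $\tilde E$ is $K$
times a fixed field which decays like the inverse square of the distance from
the narrow end. Elsewhere $E$ is spread over the cross-section of the channels,
and it returns through $\{1<r<2\}$. Outside the chamber and the funnels,
\eqref{c1} gives
\begin{equation}\label{Eest}
\|\nabla E\|^2\le C\eps^2(\rho^{-3.5}s^{-2}L^{-1}+L\delta^{-4})\le C\rho^{-30.5},
\qquad\|E\|^2\le C\eps^2L\delta^{-2}.
\end{equation}
The squared $H^1$ norm of this part of $E$ in each unit slab is $O(\rho^{60})$.

\begin{lem}\label{steady}
Let $u=U+w$ be Leray solutions for a sequence $\rho\to0$. Along a subsequence,
$\tilde w\wto w_*\in V(\Omega_*)$ locally, $e+w_*$ is a stationary solution of
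the system, and $\limsup\|\nabla(\tilde w-w_*)\|\le CK$.
\end{lem}

\begin{proof}
We first show that, for $\varphi\in\dot V(D)$,
\begin{equation}\label{resid}
\Big|\eps N(U,\varphi)-\int_{\Omega^0}
\{\nabla e:\nabla\tilde\varphi+(e\cdot\nabla e)\cdot\tilde\varphi\}\Big|
\le(CK+o(1))\|\nabla\tilde\varphi\|,
\end{equation}
where the term $CK$ comes only from the funnels. Without its cut-offs $U_0$ is
harmonic on both sides of $r=1$, and its jump gives the terms $J$ of the
collectors. By \eqref{c2} and scaling,
\[
\Big(\nabla\Big(U_0+\sum z_j\Big),\nabla\varphi\Big)=aP\fl(\varphi)
+O\big(|a|\rho^3L^{1/2}\big)\|\nabla\varphi\| .
\]
The same error covers the cut-offs of $U_0$, whose contribution has squared
norm $O(a^2L\rho^6+a^2|\log\rho|)$. Now
$a^2\rho^6L\le C\ell^2\rho^{-30}=o(\eps^{-1})$. The two Poiseuille flows
contribute exactly $16K\ell\,\fl(\varphi)/(\pi\eps^2)$, which cancels
$aP\fl(\varphi)$ by \eqref{adef}. The funnels contribute the term $CK$. The rest
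of $(\nabla E,\nabla\varphi)$ is negligible by \eqref{Eest}. All the remaining
terms are quadratic and in divergence form, and $SU_0=0$. Their squared norms
are $O(a^4L+a^2\eps^2L\delta^{-2}+\rho^{60}\rho^{-30.5})=o(1)$, by Sobolev's
inequality in unit slabs. This proves \eqref{resid}.

Fields in $\dot V(D)$ vanish on a fixed portion of each unit slab of the
cylinder. So the Poincar\'e constant of $\supp U_0$ is $O(\rho^{-12})$, and
$|a|\rho^{-12}\to0$. The fields $z_j$ and the outer part of $E$ are small in
$H^1$ of each slab. With the Poincar\'e and Hardy inequalities in the pipes and
funnels, we get
\begin{equation}\label{prod}
\int_{D\setminus(x_*+\eps\Omega^0)}|\nabla U||\varphi|^2
\le(CK+o(1))\|\nabla\varphi\|^2 .
\end{equation}

If $\|\nabla\tilde\varphi\|$ is bounded, the flux of $\tilde\varphi$ in the pipes
is $O(\ell^{-1/2})$. Hence weak limits belong to $V(\Omega_*)$. By \eqref{prod},
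the splitting \eqref{split} holds for the form
$\|\nabla\tilde\varphi\|^2+(\tilde\varphi\cdot\nabla\tilde U,\tilde\varphi)$. By
(E1) this form is uniformly coercive. Now \eqref{EI} and \eqref{resid} bound
$\|\nabla\tilde w\|$. In the chamber, the velocity relative to the body is
$e+\tilde w$ after rescaling. It solves the stationary equation with the Coriolis
term $2\eps^2\omega_0\times(e+\tilde w)$, so the limit is a stationary solution.
Subtract its energy identity from \eqref{EI} and use \eqref{split} and
\eqref{resid}. Since the funnels move off to infinity, we obtain
$\frac12\|\nabla(\tilde w-w_*)\|^2\le CK\|\nabla(\tilde w-w_*)\|+o(1)$.
\end{proof}

\begin{prop}\label{final}
If $\rho$ is small, the response \eqref{resp} of every Leray solution has a pole
with $\re\lambda>\eps^{-2}$.
\end{prop}

\begin{proof}
Suppose not, and take a subsequence of solutions $u$ as in Lemma \ref{steady}.
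Let $Y$ be the response of $e+w_*$. Choose a small circle $\mathcal C$ in
$\re\mu>1$ around a pole of $Y$, with no eigenvalue on it. Put
$\lambda=\mu/\eps^2$. The following estimates are uniform for
$\mu\in\mathcal C$.

\emph{Step 1. The equation.} Choose $b$ so that, along the cylinder, it is cut
off in a layer of thickness $O(\rho)$ just above the collectors. Then
$y=d(\lambda)-b+\lambda^{-1}[b,u]\in V(D)$ is holomorphic in $\mu$ inside
$\mathcal C$, and
\begin{equation}\label{yeq}
\lambda(y,\varphi)+A_u(y,\varphi)=-\lambda(b,\varphi)-(\nabla b,\nabla\varphi)
-2(u\cdot\nabla b,\varphi)+\lambda^{-1}A_u([b,u],\varphi).
\end{equation}
Put $\|\varphi\|_*^2=\eps^{-2}\|\varphi\|^2+\|\nabla\varphi\|^2$ and
$X_0=|a|\delta L^{1/2}/\eps$.

In the coil, $b=(a/4)\nabla\theta+O(a\delta)$, and the volume is
$O(\delta^2L)$. In the main channel $b=O(a\delta)$. The rest of $D\cap\supp b$
has volume $O(\rho L)=O(\delta^4L)$. Hence
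\[
(b,\varphi)=a\Lambda\fl(\varphi)+O(|a|\delta^2L^{1/2})\|\varphi\|,
\]
where $\Lambda$ is a real constant with $|\Lambda|\simeq L$, given by the total
angle of the coil.

To estimate the last term of \eqref{yeq}, push both $u$ and
$\varphi\in C^\infty_{0,\sigma}(D)$ forward by the flow of $b$, and differentiate
$N(u,\varphi)$ at time zero. The derivative is
$-A_u([b,u],\varphi)-N(u,[b,\varphi])$, and the second term is zero. On the other
hand, the flow commutes with $S$. A change of variables shows that the
derivative is an integral over the layer where $b$ is not rigid, involving at
most two derivatives of $b$. The squared $H^1$ norm of $u$ on
$\{r<2,\ -6<x_3<L+6\}$ is $O(\rho^{-37})$. Therefore
$|A_u([b,u],\varphi)|\le C|a|\rho^{-39}\|\varphi\|_{H^1}$. Also
$\|\nabla b\|\le C|a|\rho^{-46}$ and $\|u\cdot\nabla b\|\le C|a|\rho^{-20}$,
whereas $\delta X_0\simeq|a|\rho^{-76}$. Thus
\begin{equation}\label{yeq2}
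\lambda(y,\varphi)+A_u(y,\varphi)=-\lambda a\Lambda\fl(\varphi)
+O(\delta X_0)\|\varphi\|_*,\qquad
|\fl(\varphi)|\le C\delta\eps L^{-1/2}\|\varphi\|_* .
\end{equation}
The second estimate is the Schwarz inequality in the coil.

\emph{Step 2. The chamber feels only the flux.} Put $F=\fl(y)$ and
$y'=\tilde y-Fe_\mu/(K\eps)$. This field has zero flux in the pipes. We claim
that
\begin{equation}\label{loc}
\|y'\|_{H^1(\Omega^{\ell/2})}\le C\Theta,\qquad
\Theta:=|F|/\eps+|a|\eps^2\ell^2+e^{-c\ell}\|\tilde y\|_{H^1}.
\end{equation}
For test fields supported in the chamber, the right side of \eqref{yeq} is
$-\lambda(\omega_0\times(x-x_*),\varphi)-2(\omega_0\times(u-b),\varphi)$. After
rescaling, its norm is $O(|a|\eps^2\ell^2)$. So $y'$ solves the equation
linearized at $e+\tilde w$, with a Coriolis term of size $|a|\eps^2$ and a source
of norm at most $C(|F|/\eps+|a|\eps^2\ell^2)$. By Lemma \ref{steady}, this form
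is coercive up to the $L^2$ norm on a fixed $\Omega^n$. Let
$I_j=\|y'\|^2_{H^1(\Omega^j)}$, and test with the truncation of $\bar y'$ in
$\Omega^{j+1}\setminus\Omega^j$. We obtain
\[
I_j\le C(I_{j+1}-I_j)+C\|y'\|^2_{L^2(\Omega^n)}+C(|F|/\eps+|a|\eps^2\ell^2)^2
\qquad(n\le j<\ell).
\]
Iteration gives \eqref{loc} with the extra term $C\|y'\|_{L^2(\Omega^n)}$. If
this term were not $O(\Theta)$, we could normalize it to $1$. The limit would be
an eigenfunction of the system with an eigenvalue on $\mathcal C$, which is
impossible. This proves \eqref{loc}.

\emph{Step 3. The flux does not vanish.} Let $X=\|y\|_*$. The field $E/(K\eps)$
has unit flux, and its norm $\|\cdot\|_*$ is at most $CL^{1/2}/(\delta\eps)$ by
\eqref{Eest}. Using it as a test field in \eqref{yeq2} gives
$X+\delta X_0\ge cX_0$, hence $X\ge cX_0$. By \eqref{prod}, Lemma \ref{steady}
and $\re\mu>1$,
\[
\re\{\lambda\|y\|^2+A_u(y,\bar y)\}\ge\tfrac12X^2
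-C\eps^{-1}\|\tilde y\|^2_{L^2(\Omega^n)} .
\]
The last term is $o(X^2)$ by \eqref{loc}, because
$\eps^{-3}|F|^2\le C\eps^{-1}\delta^2L^{-1}X^2$. Taking $\varphi=\bar y$ in
\eqref{yeq2}, we find
\[
cX^2\le\re(-\lambda a\Lambda\bar F)\le CX_0X .
\]
Thus $X\simeq X_0$ and $|F|\simeq|a|\delta^2$. Moreover, the holomorphic
function $-a\Lambda F/\lambda$ has positive real part on $\mathcal C$, and hence
inside $\mathcal C$. So $F$ has no zero in the disc.

\emph{Step 4.} The functions $K\eps\tilde y/F$ are therefore holomorphic in the
disc. On $\mathcal C$, the last two terms of $\Theta$ are $o(|F|/\eps)$. By
\eqref{loc}, these functions are bounded on $\mathcal C$ in $H^1(\Omega^j)$ for
every fixed $j$. Their weak limits lie in $e_\mu+V(\Omega_*)$ and solve the
equation of $Y(\mu)$, so they equal $Y(\mu)$. This contradicts the contour
argument.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
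Take $\rho$ small. Then $\O\subset\{r\le1+C\rho\}\subset\{r\le2\}$, and
$0<|a|<a_0$ by \eqref{adef}. Proposition \ref{final} verifies the hypothesis of
Proposition \ref{crit}, which gives both theorems.
\end{proof}

\end{document}
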